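# A short proof that Kan injectivity is KZ-monadic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Liberti, Lobbia and Sousa proved that, in a suitable 2-category, the objects left Kan injective with respect to a set of 1-cells are the pseudoalgebras of a KZ-pseudomonad. We give a short proof in the same generality. We mark the extensions adjoined by a small object argument, and observe that every 1-cell sending the marked 1-cells to Kan extensions is itself a Kan extension. This one invariant gives both the two-dimensional universal property of the unit and its density.

## 1. The theorem

Let $\mathcal K$ be a 2-category and $\mathcal H$ a set of 1-cells. Throughout, $h\colon A\to B$ denotes an arbitrary member of $\mathcal H$.

An object $P$ is *(left) Kan injective* if every $f\colon A\to P$ has a left Kan extension along $h$ whose 2-cell is invertible. A *homomorphism* is a 1-cell between Kan injective objects that preserves these extensions. Kan injective objects, homomorphisms and all 2-cells between them form the 2-category $\mathbf{LInj}(\mathcal H)$.

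For an infinite regular cardinal $\lambda$, an object $C$ is *$\lambda$-small* if $\mathcal K(C,-)$ preserves bicolimits of pseudochains of length $\lambda$. It is *small* if it is $\lambda$-small for some $\lambda$.

**Theorem** (Di Liberti–Lobbia–Sousa [6]). *Let $\mathcal K$ be a locally small 2-category with small weighted bicolimits in which every object is small, and let $\mathcal H$ be a set of 1-cells. Then the inclusion $\mathbf{LInj}(\mathcal H)\hookrightarrow\mathcal K$ has a left biadjoint. The induced pseudomonad is KZ, and its 2-category of pseudoalgebras is 2-equivalent to $\mathbf{LInj}(\mathcal H)$.*

The proof below also applies if, instead of all objects being small, the domains and codomains of $\mathcal H$ are $\kappa$-small for a single $\kappa$.

### Previous work

For ordinary categories this is the orthogonal subcategory problem; see Kelly [7]. Street [14] has a related result for pointwise extensions in 2-categories of prestacks. Adámek, Sousa and Velebil [3] proved the order-enriched version. Adámek and Rosický [2] gave a shorter proof of reflectivity in the locally presentable order-enriched case. López Franco [9] treats strict Kan liftings in locally presentable 2-categories, using algebraic weak factorisation systems.

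The results of [12], [5] and [1] recognise KZ-pseudomonads or their algebras once the free objects are given. To my knowledge, the proof in [6] is the only previous proof of the theorem in the generality above.

### What is new

The proof in [6, §§3–4] builds a pseudochain with alternating kinds of successor step. It constructs a particular extension of each $X\to P$ along the chain, and checks through each kind of step that this is a Kan extension and that homomorphisms preserve it. A separate pasting computation proves that the chain converges. A second transfinite induction, retracing the construction of the extensions, proves that the unit is dense.

Our chain is a variant of those in [3] and [6], but its analysis is simpler in two ways.

1. **One invariant.** We prove a property of *all* 1-cells that respect a marking, rather than following a chosen extension. Density of the unit is the case of the identity 1-cell, and preservation by homomorphisms is the case of a composite. Neither needs its own argument.
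2. **One successor step.** It is specified by two equations, which give respectively the existence and the uniqueness in the Kan property. Both this property and the invariant then reduce to statements about chains of *sets*. No pasting diagrams are needed.

There are also two small additions. The proof in [6] starts by choosing one $\kappa$ for which all domains and codomains of $\mathcal H$ are $\kappa$-small. With smallness defined as above, such a $\kappa$ need not exist (Remark 7), and Lemma 4 supplies a substitute. Our construction also shows that $\mathbf{LInj}(\mathcal H)$ has all small bicolimits (Corollary 6).

Marking is a device from the theory of sketches; see Makkai [10], Bourke [4] and Shulman [13]. Adjoining fillers and identifying them with those already present goes back at least to [7].

We use no result of [6]. Apart from basic facts about bicolimits and biadjunctions, we quote only the classical description of the algebras of a KZ-pseudomonad, stated in Section 4. As usual, we allow choice for classes.

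## 2. Preliminaries

We write $[q,r]$ for the set of 2-cells $q\Rightarrow r$. Juxtaposition denotes composition of 1-cells and whiskering, and a dot denotes vertical composition.

### Free 1-cells

Given $t\colon X\to Y$, call $q\colon Y\to P$ **$t$-free** if
$$[q,r]\longrightarrow[qt,rt],\qquad \sigma\longmapsto\sigma t,$$
is bijective for every $r\colon Y\to P$.

For an invertible $\xi\colon p\Rightarrow qt$, the pair $(q,\xi)$ is a left Kan extension of $p$ along $t$ exactly when $q$ is $t$-free. Hence:

- $P$ is Kan injective if and only if every $f\colon A\to P$ is isomorphic to $gh$ for some $h$-free $g$;
- a 1-cell between Kan injective objects is a homomorphism if and only if it sends $h$-free 1-cells to $h$-free 1-cells.

We need three immediate facts.

**(F1)** Freeness is invariant under isomorphism.

**(F2)** Restriction along $t$ is fully faithful on $t$-free 1-cells. So two of them with isomorphic restrictions are isomorphic, and a 2-cell $\tau$ between them is invertible if $\tau t$ is.

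**(F3)** If $a\dashv d$ and $g$ is $h$-free, then $ag$ is $h$-free. Indeed, whiskering by $h$ is the composite of the bijections $[ag,k]\cong[g,dk]\cong[gh,dkh]\cong[agh,kh]$.

### Pseudochains

A *pseudochain* is a normal pseudofunctor from an ordinal, or from the class of ordinals, to $\mathcal K$. It consists of objects $X_i$, 1-cells $x_{ij}\colon X_i\to X_j$, and coherent isomorphisms $x_{jl}x_{ij}\cong x_{il}$.

Let $\lambda$ be a limit ordinal, and let $X_\lambda$ be the bicolimit of $(X_i)_{i<\lambda}$, with coprojections $x_{i\lambda}$. Its universal property says:

**(C1)** Every pseudococone $(p_i\colon X_i\to P)_{i<\lambda}$ is isomorphic to the one induced by some $X_\lambda\to P$.

**(C2)** For $q,r\colon X_\lambda\to P$, the canonical map $[q,r]\to\lim_{i<\lambda}[qx_{i\lambda},rx_{i\lambda}]$ is bijective.

The 2-functor $\mathcal K(C,-)$ preserves this bicolimit exactly when the following hold. We then say that $C$ is *small at $\lambda$* for this chain.

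**(S1)** Every $C\to X_\lambda$ is isomorphic to $x_{i\lambda}f$ for some $i<\lambda$ and $f\colon C\to X_i$.

**(S2)** For $i<\lambda$ and $g,k\colon C\to X_i$, the canonical map
$$\operatorname*{colim}_{i\le j<\lambda}\,[x_{ij}g,x_{ij}k]\longrightarrow[x_{i\lambda}g,x_{i\lambda}k]$$
is bijective.

The transition maps in (C2) and (S2) are given by whiskering and then conjugating by the coherence isomorphisms. By the pseudofunctor axioms they compose strictly, so these are ordinary limits and colimits of sets.

## 3. Free Kan injective objects

A **marking** of an object $Y$ specifies, for each $h\in\mathcal H$, an isomorphism-closed set of 1-cells $B\to Y$, called *$h$-marked*. A 1-cell $p\colon Y\to P$ is **sound** if $pg$ is $h$-free whenever $g$ is $h$-marked. We say "marked" when $h$ is understood.

### One step

Let $Y$ be a marked object. For each object $P$, define a category $E(P)$. An object of $E(P)$ consists of:

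- a 1-cell $p\colon Y\to P$;
- for each $h$ and each $f\colon A\to Y$, a 1-cell $e_f\colon B\to P$ and an invertible 2-cell $\xi_f\colon pf\Rightarrow e_fh$;
- for each $h$, each $h$-marked $g$, each $k\colon B\to Y$ and each $\alpha\colon gh\Rightarrow kh$, a 2-cell $\beta_\alpha\colon pg\Rightarrow pk$.

The indices $h,g,k$ are suppressed from the notation. We require
$$\beta_\alpha h=p\alpha,\qquad\qquad \beta_{\sigma h}=p\sigma\quad\text{for all }\sigma\colon g\Rightarrow k. \tag{1}$$
A morphism $(p,e,\xi,\beta)\to(p',e',\xi',\beta')$ consists of 2-cells $\theta\colon p\Rightarrow p'$ and $\theta_f\colon e_f\Rightarrow e'_f$ such that
$$\theta_fh\cdot\xi_f=\xi'_f\cdot\theta f,\qquad\qquad \theta k\cdot\beta_\alpha=\beta'_\alpha\cdot\theta g. \tag{2}$$

There is a universal such structure: an object $Y^+$ with $(x,e,\xi,\beta)\in E(Y^+)$ such that
$$\mathcal K(Y^+,P)\longrightarrow E(P),\qquad q\longmapsto(qx,qe,q\xi,q\beta), \tag{3}$$
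is an equivalence for all $P$. To construct it, adjoin the $e_f$ and $\xi_f$ by a bipushout of $\coprod_{(h,f)}h$, adjoin the $\beta_\alpha$ by a bicoinserter, and impose (1) by a bicoequifier. The last two are taken over bicoproducts of domains and codomains of $\mathcal H$. All the families involved are small, since $\mathcal K$ is locally small and $\mathcal H$ is a set.

Mark in $Y^+$ the 1-cells isomorphic to some $e_f$, or to $xg$ with $g$ marked.

**Lemma 1.**

(i) *Every sound $q\colon Y^+\to P$ is $x$-free.*

(ii) *If $P$ is Kan injective, every sound $p\colon Y\to P$ is isomorphic to $qx$ for some sound $q$.*

*Proof.* (i) Let $r\colon Y^+\to P$ and $\theta\colon qx\Rightarrow rx$. By (3), we must show that $\theta$ extends uniquely to a morphism between the images of $q$ and $r$ in $E(P)$.

Since $qe_f$ is $h$-free and $q\xi_f$ is invertible, the first equation of (2) has exactly one solution $\theta_f$. The second equation compares two 2-cells out of the $h$-free 1-cell $qxg$, so it may be checked after whiskering by $h$. By (1), it then reads
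$$\theta kh\cdot qx\alpha=rx\alpha\cdot\theta gh,$$
which is the interchange law.

(ii) Choose $h$-free 1-cells $e'_f$ and isomorphisms $\xi'_f\colon pf\cong e'_fh$. For marked $g$, the 1-cell $pg$ is $h$-free, so there is a unique $\beta'_\alpha$ with $\beta'_\alpha h=p\alpha$. Uniqueness gives $\beta'_{\sigma h}=p\sigma$.

Thus $(p,e',\xi',\beta')\in E(P)$, and (3) gives $q$ with $qx\cong p$ and $qe_f\cong e'_f$. This $q$ is sound by (F1). ∎

### Iteration

Let $X$ be a marked object. Define a pseudochain of marked objects, indexed by all ordinals, as follows.

- Put $X_0=X$.
- Put $X_{j+1}=X_j^+$, and $x_{i,j+1}=x\,x_{ij}$ for $i\le j$. The new coherence isomorphisms are the old ones whiskered by $x$.
- At a limit $\lambda$, let $X_\lambda$ be the bicolimit of $(X_i)_{i<\lambda}$. Its universal pseudococone extends the pseudochain. Mark the 1-cells isomorphic to $x_{i\lambda}g$, with $i<\lambda$ and $g$ marked in $X_i$.

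Every $x_{ij}$ sends marked 1-cells to marked 1-cells.

**Lemma 2.** *Let $n$ be an ordinal.*

(i) *Every sound $q\colon X_n\to P$ is $x_{0n}$-free.*

(ii) *If $P$ is Kan injective, every sound $p\colon X\to P$ is isomorphic to $qx_{0n}$ for some sound $q$.*

*Proof.* (i) Fix $r\colon X_n\to P$ and consider the inverse system of sets $T_i=[qx_{in},rx_{in}]$ for $i\le n$. Each map $T_{i+1}\to T_i$ is bijective, by Lemma 1(i) applied to the sound 1-cell $qx_{i+1,n}$. At limits, $T_\lambda\cong\lim_{i<\lambda}T_i$ by (C2). By induction, $T_n\to T_0$ is bijective.

(ii) Starting from $p_0=p$, build a pseudococone of sound 1-cells $p_i\colon X_i\to P$. At a successor, Lemma 1(ii) gives a sound $p_{i+1}$ and an isomorphism $p_{i+1}x\cong p_i$. Composing it with the earlier isomorphisms extends the pseudococone.

At a limit, (C1) gives $p_\lambda$ with compatible isomorphisms $p_\lambda x_{i\lambda}\cong p_i$. It is sound by the definition of the marking of $X_\lambda$. Take $q=p_n$. ∎

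### Convergence

**Lemma 3.** *Suppose all domains and codomains of $\mathcal H$ are small at the limit ordinal $\kappa$. Then $X_\kappa$ is Kan injective, and its $h$-marked 1-cells are exactly the $h$-free ones.*

*Proof.* Let $f\colon A\to X_\kappa$. By (S1), there are $i<\kappa$ and $f'\colon A\to X_i$ with
$$f\cong x_{i\kappa}f'\cong x_{i+1,\kappa}\,x f'\cong(x_{i+1,\kappa}\,e_{f'})\,h. \tag{4}$$
So every $f$ is isomorphic to the restriction of a marked 1-cell.

Next let $g,k\colon B\to X_\kappa$ with $g$ marked. We show that $[g,k]\to[gh,kh]$ is bijective. By (S1) and the definition of the marking, we may replace $g$ and $k$ by isomorphic 1-cells and assume that $g=x_{i\kappa}g_i$ and $k=x_{i\kappa}k_i$, with $i<\kappa$ and $g_i$ marked.

For $i\le j<\kappa$, put $g_j=x_{ij}g_i$ and $k_j=x_{ij}k_i$. By (S2) for $B$ and for $A$, our map is the colimit of the maps
$$w_j\colon[g_j,k_j]\longrightarrow[g_jh,k_jh],\qquad\sigma\longmapsto\sigma h.$$
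The transition from $j$ to $j+1$ is whiskering by $x$. Since $g_j$ is marked, equations (1) give
$$x\alpha=w_{j+1}(\beta_\alpha),\qquad\qquad x\sigma=\beta_{w_j(\sigma)}.$$
By the first equation, every $\alpha$ enters the image at the next stage. By the second, two 2-cells with the same image become equal at the next stage. So the colimit map is bijective, and $g$ is $h$-free.

Together with (4), this shows that $X_\kappa$ is Kan injective. Finally, let $g$ be $h$-free. By (4), $gh\cong g'h$ for some marked, hence $h$-free, $g'$. Then $g\cong g'$ by (F2), so $g$ is marked. ∎

If the domains and codomains of $\mathcal H$ are all $\kappa$-small for one $\kappa$, Lemma 3 applies at once. The next lemma covers the hypothesis of the theorem as stated.

**Lemma 4.** *If every object of $\mathcal K$ is small, then some limit ordinal $\kappa$ satisfies the hypothesis of Lemma 3.*

*Proof.* Let $S$ be the set of those domains and codomains of $\mathcal H$ that admit a 1-cell to some $X_i$. The others satisfy (S1) and (S2) vacuously. Choose $n$ such that every member of $S$ admits a 1-cell to $X_n$.

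The bicoproduct $Z=\coprod_{C\in S}C$ is $\lambda$-small for some $\lambda$. Let $\kappa$ be the ordinal sum $n+\lambda$. The tail $(X_{n+i})_{i<\lambda}$ is cofinal in $(X_i)_{i<\kappa}$, so $Z$ is small at $\kappa$.

Let $C\in S$. Every $C\to X_\kappa$ is, up to isomorphism, a component of some $Z\to X_\kappa$. This gives (S1) for $C$.

For (S2) we may assume $i\ge n$. Extend $g,k\colon C\to X_i$ to 1-cells $Z\to X_i$, using the same 1-cells for both on the other summands. Padding 2-cells with identities exhibits the map in (S2) for $(g,k)$ as a retract of the corresponding map for the extended pair. A retract of a bijection is a bijection. ∎

**Proposition 5.** *For every marked object $X$ there are a Kan injective object $DX$ and a sound 1-cell $d_X\colon X\to DX$ such that, for every Kan injective $P$:*

**(U1)** *every sound $X\to P$ is isomorphic to $qd_X$ for some homomorphism $q\colon DX\to P$;*

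**(U2)** *every homomorphism $DX\to P$ is $d_X$-free.*

*Proof.* Take $\kappa$ as in Lemma 4, and put $DX=X_\kappa$ and $d_X=x_{0\kappa}$. By Lemma 3, $DX$ is Kan injective, $d_X$ is sound, and a 1-cell $DX\to P$ is sound exactly when it is a homomorphism. Now apply Lemma 2. ∎

## 4. Proof of the theorem

What remains is formal. The arguments are of a standard kind; compare [12] and [6, §2].

A pseudomonad $(D,d,m)$ is *KZ*, or *lax-idempotent*, if its unit constraint $m\circ dD\cong1$ is the counit of an adjunction $m\dashv dD$. We use the following classical description of its algebras.

**Fact** (Kock [8]; Marmolejo [11, Theorem 10.7]). *The 2-category of pseudoalgebras of a KZ-pseudomonad is 2-equivalent, over $\mathcal K$, to the following 2-category.*

- *An object is an object $P$ of $\mathcal K$ together with an adjunction $a\dashv d_P$ with invertible counit.*
- *A 1-cell $(P,a)\to(Q,b)$ is a 1-cell $u\colon P\to Q$ for which the mate*
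$$\tau_u\colon\ b\,Du\ \Longrightarrow\ b\,Du\,d_P\,a\ \cong\ b\,d_Q\,u\,a\ \cong\ u\,a$$
*is invertible. The first arrow is induced by the unit of $a\dashv d_P$.*
- *The 2-cells are those of $\mathcal K$.*

**The biadjunction.** Give each object $X$ the empty marking, so that every 1-cell out of $X$ is sound. For Kan injective $P$, restriction along $d_X$,
$$\mathbf{LInj}(\mathcal H)(DX,P)\longrightarrow\mathcal K(X,P),$$
is essentially surjective by (U1) and fully faithful by (U2). So the inclusion has a left biadjoint $D$ with unit $d$.

The counit consists of homomorphisms $a_P\colon DP\to P$, and comes with an invertible modification $\varepsilon_P\colon a_Pd_P\Rightarrow1_P$. The induced pseudomonad has multiplication $a_{DX}$ and unit constraint $\varepsilon_{DX}$.

**The KZ property.** Let $P$ be Kan injective, and omit the subscript $P$. The identity of $DP$ is a homomorphism, so it is $d$-free by (U2). Hence there is a unique $\eta\colon1\Rightarrow da$ with $\eta d=(d\varepsilon)^{-1}$. This is one triangle identity for $a\dashv d$.

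Since $a$ is also $d$-free, the other identity, $\varepsilon a\cdot a\eta=1_a$, may be checked after whiskering by $d$. It then becomes $\varepsilon ad=ad\varepsilon$. This holds because $\varepsilon$ is invertible and $\varepsilon\cdot\varepsilon ad=\varepsilon\cdot ad\varepsilon$ by interchange.

The $\eta_P$ form a modification. Indeed, the axiom at a homomorphism $u\colon P\to Q$ compares two 2-cells out of the $d_P$-free 1-cell $Du$. After whiskering by $d_P$, it reduces to the modification axiom for $(d\varepsilon)^{-1}$.

Taking $P=DX$ shows that the pseudomonad is KZ. We have also shown that every Kan injective object carries an algebra structure.

**Algebras are Kan injective.** Let $P$ be any object with an adjunction $a\dashv d_P$ whose counit is invertible. Given $f\colon A\to P$, choose an $h$-free $g\colon B\to DP$ with $gh\cong d_Pf$. Then $ag$ is $h$-free by (F3), and $agh\cong f$.

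So $P$ is Kan injective, and $a$ is a homomorphism by (F3). Moreover, (F2) shows that
$$\text{every $h$-free 1-cell $B\to P$ is isomorphic to $ag$ for some $h$-free $g$.} \tag{5}$$

**Algebra morphisms are exactly the homomorphisms.** Let $(P,a)$ and $(Q,b)$ be algebras, and let $u\colon P\to Q$ be a 1-cell of $\mathcal K$. The composite $b\,Du$ is a homomorphism. The 2-cell $\tau_ud_P$ is invertible, by a triangle identity and the invertibility of the counit.

If $u$ is a homomorphism, so is $ua$. Then $b\,Du$ and $ua$ are both $d_P$-free by (U2), and $\tau_u$ is invertible by (F2). Conversely, if $\tau_u$ is invertible, then $ua$ is a homomorphism, and hence so is $u$ by (5).

The forgetful 2-functor from the 2-category described in the Fact therefore lands in $\mathbf{LInj}(\mathcal H)$. As a 2-functor to $\mathbf{LInj}(\mathcal H)$, it is surjective on objects and an isomorphism on hom-categories. So it is a 2-equivalence. ∎

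## 5. Two complements

Neither of the following is needed for the theorem.

**Corollary 6.** *Under the hypotheses of the theorem, $\mathbf{LInj}(\mathcal H)$ has all small weighted bicolimits.*

*Proof.* Given a small weighted diagram in $\mathbf{LInj}(\mathcal H)$, let $X$ be its bicolimit in $\mathcal K$. Mark the 1-cells isomorphic to $lg$, where $l$ is a coprojection and $g$ is $h$-free.

For Kan injective $P$, a 1-cell $p\colon X\to P$ is sound exactly when every $pl$ is a homomorphism. So the full subcategory of $\mathcal K(X,P)$ on the sound 1-cells is equivalent to the category of weighted pseudococones in $\mathbf{LInj}(\mathcal H)$ with vertex $P$. By Proposition 5, applied to this marked object, restriction along $d_X$ is an equivalence from $\mathbf{LInj}(\mathcal H)(DX,P)$ to the same subcategory. ∎

**Remark 7.** Even when every object is small, two objects need not be $\kappa$-small for a common $\kappa$. Consider the large poset consisting of:

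- a bottom element and a top element;
- two incomparable elements $s$ and $s'$;
- a chain of type $\omega$ below $s$;
- for each uncountable regular $\lambda$, a chain of type $\lambda$ below $s'$.

There are no further relations. This poset has all small joins, and we regard it as a locally discrete 2-category.

The elements of the chain of type $\lambda\ge\omega$ are $\lambda$-small. The bottom, the top and $s'$ are $\omega$-small, and $s$ is $\omega_1$-small. However, $s$ is not $\omega$-small, and $s'$ is not $\lambda$-small for any uncountable $\lambda$. This is why Lemma 4 chooses $\kappa$ for the particular chain at hand.
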